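\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[thm]
\newcommand{\R}{\mathbb{R}}
\newcommand{\et}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\diag}{diag}

\title{Optimal boundary quasi-orthogonality for Laplace eigenfunctions:
the constant, the form and the window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnett found a boundary bilinear form for which the Laplace eigenfunctions
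of a Euclidean domain are orthogonal up to an error quadratic in the
eigenvalue difference. We strengthen his entrywise estimate to an operator
norm estimate with the optimal constant. We prove his conjecture that the
form is unique up to the choice of origin: on every Lipschitz domain, no other
first-order form, affine in the energy, obeys such an estimate for all Robin
conditions. For Dirichlet conditions we find the critical width of a
wavenumber window in which the normal derivatives remain uniformly linearly
independent. It is at least $2\pi/\mathrm{diameter}$ for every Lipschitz
domain, with equality for every smooth convex domain. For a smooth domain
without tangencies of infinite order, it is exactly $2\pi$ times the least
collision rate of a billiard path.
\end{abstract}

\section{Introduction and main results}
\label{sec:main}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz
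domain with boundary $\Gamma$, outward normal $n$ and diameter $D$. We write
$r=|x|$, $R=\max_\Gamma r$, $r_n=x\cdot n$ and $u_n=n\cdot\nabla u$. Let
$\{\phi_i\}$ be a real orthonormal basis of $L^2(\Omega)$ with
$-\Delta\phi_i=E_i\phi_i$, subject either to the Dirichlet condition or to a
Robin condition
\begin{equation}\label{eq:robin}
 \gamma\phi_i+\partial_n\phi_i=0\quad\text{on }\Gamma,
 \qquad \gamma\in L^\infty(\Gamma;\R).
\end{equation}
For a vector field $Y$ with normal component $Y_n$, and an energy parameter
$\et$, put
\[
 q_Y(u,v;\et)=\oint_\Gamma Y_n\Big(\frac{\et}{2}uv-\nabla u\cdot\nabla v\Big)
 +(Y\cdot\nabla u)v_n+(Y\cdot\nabla v)u_n\,dA .
\]
Barnett's form \cite{B} is built from the field $Y=x$:
\[
 q(u,v;\et)=q_x(u,v;\et)+\frac{d-2}{2}\oint_\Gamma (u_nv+v_nu)\,dA,
 \qquad Q_{ij}=q(\phi_i,\phi_j;E_i+E_j).
\]
His quasi-orthogonality theorem states that
\begin{equation}\label{eq:barnett}
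 |Q_{ij}-2E_i\delta_{ij}|\le \frac{R^2}{4}(E_i-E_j)^2 .
\end{equation}
He asked whether the constant is sharp, conjectured that $q$ is the only form
with this property up to the choice of origin, and deduced entrywise
asymptotic orthogonality in energy windows of width $o(E^{1/2})$. We take up
the constant, the form and the window in turn.

\begin{thm}[Sharp quasi-orthogonality]\label{thm:norm}
Let $I$ be a bounded interval, and $\tilde Q$ the block of $Q$ formed by the
levels with $E_i\in I$. Then, in operator norm,
\[
 \big\|\tilde Q-\diag(2E_i)\big\|\le\frac{R^2}{8}\,|I|^2 .
\]
In particular \eqref{eq:barnett} holds with $R^2/8$ in place of $R^2/4$. The
factor $1/8$ cannot be lowered in any dimension, even for a single entry and
Dirichlet conditions.
\end{thm}

\begin{cor}
For $E>0$ and $I=[E-\epsilon_0,E+\epsilon_0]$ we have
$\|\tilde Q/2E-\mathrm{Id}\|\le(\epsilon_0+R^2\epsilon_0^2/4)/E$, however many
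levels $I$ contains.
\end{cor}

Theorem~\ref{thm:norm} follows quickly from an identity in \cite{B}. The next
two theorems are the substance of the paper. By a \emph{first-order boundary
form} we mean
\begin{equation}\label{eq:b}
 b(u,v;\et)=\oint_\Gamma \nabla u\cdot A\nabla v+\mathbf a\cdot\nabla(uv)
 +c\,uv\,dA,
\end{equation}
where the symmetric matrix $A$, the vector $\mathbf a$ and the scalar $c$ are
bounded measurable real functions on $\Gamma$ which, like the coefficients of
$q$, are affine in $\et$. They may depend on the domain in any manner.

\begin{thm}[Uniqueness]\label{thm:unique}
Fix $\Omega$, and let $b$ be a first-order boundary form. Suppose there is a
constant $C$ such that, for every Robin condition \eqref{eq:robin},
\begin{equation}\label{eq:hyp}
 |b(\phi_i,\phi_j;E_i+E_j)-2E_i\delta_{ij}|\le C(E_i-E_j)^2
 \qquad\text{for all }i,j .
\end{equation}
Then, for a suitable choice of origin, $b(u,v;\et)=q(u,v;\et)$ for all $\et$
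and all $u,v\in C^\infty(\Ob)$.
\end{thm}

Now specialize to Dirichlet conditions, where
$Q_{ij}=\oint r_n\,\partial_n\phi_i\,\partial_n\phi_j\,dA$. Energy windows of
width comparable to $E^{1/2}$ are windows of fixed width $s$ in the wavenumber
$k_j=E_j^{1/2}$. Define
\[
 \lambda(k,s)=\inf\Big\{\frac1{2k^2}\oint_\Gamma|u_n|^2dA:\
 u\in\operatorname{span}\{\phi_j:|k_j-k|\le s/2\},\ \|u\|_{L^2(\Omega)}=1\Big\},
\]
and the \emph{critical width}
\[
 s_*=\sup\{s\ge0:\ \liminf_{k\to\infty}\lambda(k,s)>0\}.
\]

A \emph{billiard path} is a Lipschitz curve $\bx:\R\to\Ob$ with $|\dot\bx|=1$
almost everywhere and
\[
 \ddot\bx=-n(\bx)\,\fm ,
\]
where the \emph{impulse} $\fm=\fm_{\bx}$ is a nonnegative Radon measure on $\R$
supported in $\{t:\bx(t)\in\Gamma\}$ (compare \cite{Sch}). A reflection at
angle $\vartheta$ to the normal is an atom of mass $2\cos\vartheta$, and
gliding along $\Gamma$ is allowed. The \emph{collision rate} is
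\[
 \rate(\bx)=\liminf_{T\to\infty}\frac{N(T)}{2T}\in[0,\infty],
 \qquad N(T)=\#\big(\supp\fm\cap[-T,T]\big).
\]

\begin{thm}[Critical window]\label{thm:window}
Let $L\le D$ be the length of the longest segment in $\Ob$.
\begin{enumerate}
\item For every Lipschitz domain, $s_*\ge2\pi/L\ge 2\pi/D$.
\item If $\Omega$ is convex with $C^\infty$ boundary, then $s_*=2\pi/D$.
\item If $\Gamma$ is $C^\infty$ and no line is tangent to it to infinite order
(for instance, if $\Gamma$ is real analytic), then
\[
 s_*=2\pi\inf\{\rate(\bx):\ \bx\text{ a billiard path}\}.
\]
\end{enumerate}
\end{thm}

Part 3 is a Nyquist criterion. The envelope of a wave travelling along a path
has bandwidth $s$, and the boundary samples it at the collisions. From the
definition of $s_*$ and Theorem~\ref{thm:norm} we obtain the following.

\begin{cor}\label{cor:window}
Consider the Dirichlet levels with $|k_j-k|\le s/2$. If $s<s_*$ and
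$r_n\ge c>0$ on $\Gamma$, then $\tilde Q/2k^2$ is positive definite with bounded
condition number for all large $k$. If $s>s_*$, then for every bounded weight
$w$ the least singular value of
$(2k^2)^{-1}\oint w\,\partial_n\phi_i\,\partial_n\phi_j\,dA$ tends to zero along
a sequence $k\to\infty$.
\end{cor}

Interest in these matrices comes from the scaling method of Vergini and
Saraceno \cite{VS}, which extracts a whole window of eigenfunctions from
boundary data. The estimate \eqref{eq:barnett} reappears, with the same
constant, in Barnett--Hassell \cite{BH} and Barnett--Hassell--Tacy \cite{BHT}.
Those papers prove upper bounds in operator norm for Dirichlet and Neumann
boundary data in windows of fixed width, and \cite{BHT} notes a lower bound when
the width is small enough. The result closest to Theorem~\ref{thm:window} is due
to Xu \cite{X}. Extending Hassell--Tao \cite{HT}, he proved $s_*\ge1/(2D)$ for
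smooth domains, and observed that $s_*\le\pi$ for the unit disc. Part~1 improves
his bound by the factor $4\pi$, which by part~2 is optimal. Concerning
Theorem~\ref{thm:unique}, the special role of dilations and rigid motions was
found semiclassically, for chaotic Dirichlet billiards, by Barnett, Cohen and
Heller \cite{BCH}. We know of no earlier uniqueness theorem.

Several of our tools are borrowed. The first step of Theorem~\ref{thm:unique}
adapts the description of the kernel of the ray transform on tensor fields
\cite{Sh}. Theorem~\ref{thm:window} uses an operator version of semiclassical
measures at a boundary \cite{GL}. Galkowski, Spence and Wunsch \cite{GSW}
obtained sharp resolvent constants from a one-dimensional inequality along
rays, and part~1 follows the same philosophy. Wirtinger's inequality and
dimension counting are classical devices of sampling theory \cite{Gr,La}. The
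use of Ambrosio's superposition principle at a boundary was proposed, for much
rougher metrics than ours, by Burq, Dehman and Le~Rousseau \cite{BDL}.

Some questions remain. Theorem~\ref{thm:unique} assumes \eqref{eq:hyp} for all
Robin conditions with one constant, as holds in \eqref{eq:barnett}. We do not
know whether the Dirichlet eigenfunctions of a single domain already determine
the weight $r_n$. Theorem~\ref{thm:window} says nothing about the endpoint
$s=s_*$, and gives only a lower bound for domains with corners.

Sections~\ref{sec:norm} and~\ref{sec:unique} prove Theorems~\ref{thm:norm}
and~\ref{thm:unique}, and Section~\ref{sec:window} proves
Theorem~\ref{thm:window}. The integrations by parts are collected in
Appendix~A.

\section{Proof of Theorem~\ref{thm:norm}}
\label{sec:norm}

We start from Barnett's identity \cite{B}, rederived in Appendix~A:
\begin{equation}\label{eq:key}
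 Q_{ij}=2E_i\delta_{ij}+\tfrac14(E_i-E_j)^2\ip{\phi_i}{r^2\phi_j}.
\end{equation}
Nothing else about the boundary condition is used, so the bound also covers
the mixed conditions of \cite{B} whenever \eqref{eq:key} holds for them.

By orthogonality we may replace $r^2$ by $r^2-R^2/2$ in \eqref{eq:key}. Let $B$
be the matrix of this function on the levels in $I$, so that $\|B\|\le R^2/2$.
Let $T=\diag(E_i-E)$, where $E$ is the midpoint of $I$, so that
$\|T\|\le|I|/2$. Then
\[
 \tilde Q-\diag(2E_i)=\tfrac14\big(T^2B-2TBT+BT^2\big),
\]
which has norm at most $\|T\|^2\|B\|\le R^2|I|^2/8$. The entrywise bound follows
by taking $I$ with endpoints $E_i$ and $E_j$.

For sharpness, take two balls of small radius $\delta$ centered at $0$ and at a
point $p$ with $|p|=R-\delta$. Join them by an axial tube, and impose Dirichlet
conditions. The domain is symmetric under the reflection exchanging the balls.
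Its ground state $\phi_1$ is simple and even, so the lowest odd eigenfunction
$\phi_j$ has $E_j\ne E_1$. As the tube shrinks, the spaces $H^1_0$ decrease to
that of the two balls. By the variational principle and compactness, $\phi_1$
and $\phi_j$ then converge in $L^2$, up to sign, to $(\psi_0\pm\psi_p)/\sqrt2$,
where $\psi_0,\psi_p$ are the ground states of the balls. Hence
\[
 \frac{|Q_{1j}|}{(E_1-E_j)^2}\longrightarrow
 \frac18\int r^2(\psi_p^2-\psi_0^2)\,dx=\frac{(R-\delta)^2}{8},
\]
and $\delta$ is arbitrary. \qed

\section{Proof of Theorem~\ref{thm:unique}}
\label{sec:unique}

Let $\beta=b-q$. A Killing field is the sum of a constant vector and an
infinitesimal rotation. If $Y$ is Killing and $u,v$ solve the Helmholtz
equation with energies $E_u,E_v$, then by Appendix~A
\begin{equation}\label{eq:killing}
 q_Y(u,v;E_u+E_v)=\frac{E_u-E_v}{2}\,M_Y(u,v),\qquad
 M_Y(u,v):=\int_\Omega Y\cdot(v\nabla u-u\nabla v)\,dx .
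\end{equation}
The diagonal part of \eqref{eq:hyp} will show that $\beta=q_Y$ for a Killing
field $Y$. The off-diagonal part will exclude rotations.

Since the forms are affine in $\et$, it suffices to work at negative energies.
Fix $\kappa>0$. For a compactly supported distribution $T$ write
$\hat T(\zeta)=T(e^{\zeta\cdot x})$. This entire function is determined by its
values on $\{\zeta\in\R^d:0<|\zeta|<2\kappa\}$, and it determines $T$. For such
$\zeta$ we shall use the following solutions of $\Delta u=\kappa^2u$:
\begin{equation}\label{eq:exp}
 u=e^{(\zeta+p)\cdot x/2},\quad v=e^{(\zeta-p)\cdot x/2},\qquad
 p\perp\zeta,\quad |p|^2=4\kappa^2-|\zeta|^2 .
\end{equation}

\begin{lem}\label{lem:diag}
There is a Killing field $Y(\et)$, affine in $\et$, such that
$\beta(u,v;\et)=q_{Y(\et)}(u,v;\et)$ for all $\et<0$ and all smooth $u,v$.
\end{lem}

\begin{proof}
Take $\et=-2\kappa^2$. A solution of $\Delta u=\kappa^2u$ that is smooth and
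positive near $\Ob$ is the ground state for $\gamma=-u_n/u$. Hence
$\beta(u,u)=0$. Sums of positive solutions are positive, so $\beta(u,v)=0$ for
any two of them. Let $A,\mathbf a,c$ now be the coefficients of $\beta$,
regarded as measures on $\R^d$ carried by $\Gamma$. Inserting \eqref{eq:exp}
gives
\begin{equation}\label{eq:symbol}
 p\cdot\hat Ap=\zeta\cdot\hat A\zeta+4\zeta\cdot\hat{\mathbf a}+4\hat c .
\end{equation}
The right side is independent of the direction of $p$. So the quadratic form
$\hat A(\zeta)$ on $\zeta^\perp$ is a multiple $f(\zeta)$ of the identity, and
\[
 (4\kappa^2-|\zeta|^2)f=\zeta\cdot\hat A\zeta+4\zeta\cdot\hat{\mathbf a}+4\hat c,
 \qquad
 |\zeta|^2f=\frac{|\zeta|^2\operatorname{tr}\hat A-\zeta\cdot\hat A\zeta}{d-1}.
\]
Adding these shows that $f=\hat\varphi$ for a distribution $\varphi$ supported
in $\Gamma$.

Put $S=A-\varphi\,\mathrm{Id}$. The quadratic form $\hat S(\zeta)$ vanishes on
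$\zeta^\perp$, so $\hat S_{ij}=\zeta_iz_j+\zeta_jz_i$ for some vector
$z(\zeta)$. In particular $\hat S_{jj}$ vanishes on $\{\zeta_j=0\}$. Hence
$S_{jj}=-2\partial_jX_j$ with $X_j$ a compactly supported distribution. Then
$z=\hat X$, and
\[
 S_{ij}=-(\partial_iX_j+\partial_jX_i).
\]
The divergence of the trace-free part of this equation reads
$\Delta X+(1-2/d)\nabla\dv X=-\dv A^\circ$, where $A^\circ$ is the trace-free
part of $A$. This elliptic system has a fundamental solution with gradient
$O(|x|^{1-d})$, and $A^\circ$ is a finite measure. Thus $X\in L^1(\R^d)$.

Off $\Gamma$ we have $S=0$. Therefore $X=\sum_\omega 1_\omega Y_\omega$, where
$\omega$ runs over the bounded components of $\R^d\setminus\Gamma$ and each
$Y_\omega$ is Killing. With $n^\omega$ the outward normal of $\omega$,
\begin{equation}\label{eq:S}
 S=\sum_\omega(n^\omega\otimes Y_\omega+Y_\omega\otimes n^\omega)\,
 dA|_{\partial\omega}.
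\end{equation}
Let $q^\omega_Y$ be the form $q_Y$ of the domain $\omega$, and let
$\beta'=\beta-\sum_\omega q^\omega_{Y_\omega}$ have coefficients
$A',\mathbf a',c'$. By \eqref{eq:S}, $A'=\varphi'\,\mathrm{Id}$ for a measure
$\varphi'$ on $\Gamma$. By \eqref{eq:killing}, $\beta'$ vanishes on the pairs
\eqref{eq:exp}. So \eqref{eq:symbol} applies to it, and says that
\[
 (4\kappa^2-2\Delta)\varphi'=4(c'-\dv\mathbf a').
\]
Convolving with the Newtonian kernel gives $\varphi'\in L^1(\R^d)$. As $\Gamma$
is a null set, $\varphi'=0$. Then $c'=\dv\mathbf a'$, which means that $\beta'$
vanishes on all smooth functions.

Suppose $\omega\ne\Omega$ and $y\in\omega$. Let $u$ be the positive decaying
solution of $(\kappa^2-\Delta)u=\delta_y$ in $\R^d$, and let $v=e^{p\cdot x}$
with $|p|=\kappa$. By \eqref{eq:A2},
\[
 0=\beta(u,v)=\sum_{\omega'}q^{\omega'}_{Y_{\omega'}}(u,v)
 =-Y_\omega(y)\cdot\nabla v(y).
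\]
So $Y_\omega=0$, and $\beta=q_Y$ with $Y=Y_\Omega$. Finally \eqref{eq:S} gives
$A^\circ n=Y+(1-2/d)Y_nn$ on $\Gamma$. This determines $Y$ linearly from $A$, so
$Y$ is affine in $\et$.
\end{proof}

\begin{lem}\label{lem:degenerate}
The form $M_{Y(2E)}$ vanishes on every Robin eigenspace $V$ with eigenvalue
$E<0$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:diag} extends to eigenfunctions by the approximation in
Appendix~A. By \eqref{eq:barnett}, \eqref{eq:hyp} and \eqref{eq:killing}, any two
distinct negative eigenvalues satisfy
\begin{equation}\label{eq:linear}
 |M_{Y(E_i+E_j)}(\phi_i,\phi_j)|\le C'|E_i-E_j|,
\end{equation}
with $C'$ independent of $\gamma$.

As $M_Y$ is antisymmetric, we may assume that $V$ contains an orthonormal pair
$u,v$. For some bounded $\chi$ the quadratic form $f\mapsto\oint\chi f^2dA$ is
not scalar on $V$. Otherwise $uv=0$ and $u^2=v^2$ on $\Gamma$, and $u$ would be
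a Dirichlet eigenfunction of negative energy. By first-order perturbation
theory, replacing $\gamma$ by $\gamma+t\chi$ splits the eigenvalue for small
$t\neq0$. Repeating this finitely often, we find $\gamma_\nu\to\gamma$ in
$L^\infty$ for which the $\dim V$ eigenvalues near $E$ are simple. Along a
subsequence their eigenfunctions converge in $H^1$ to an orthonormal basis of
$V$. Now pass to the limit in \eqref{eq:linear}.
\end{proof}

The next lemma constructs enough degenerate levels to detect a rotation. Each
carries a current circulating between three small patches of the boundary.

\begin{lem}\label{lem:curl}
Let $Y$ be a smooth vector field. If $M_Y$ vanishes on every Robin eigenspace
with eigenvalue $-\kappa^2$, then $\partial_iY_j=\partial_jY_i$ in $\Omega$.
\end{lem}

\begin{proof}
\emph{Step 1: kernels.} Let $G(x,y)=G_y(x)$ be the Neumann Green function of
$\kappa^2-\Delta$. It is symmetric, continuous off the diagonal of
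$\Ob\times\Ob$, and comparable to $g(|x-y|)$, where $g(t)=t^{2-d}$ for $d\ge3$
and $g(t)=\log(2D/t)$ for $d=2$. These facts follow from the continuity and
two-sided Gaussian bounds of the Neumann heat kernel of a Lipschitz domain
\cite{GS}. For bounded $f$, the solution of $\Delta u=\kappa^2u$, $u_n=f$ is
$\mathcal Nf=\oint G_y\,f(y)\,dA(y)$.

For distinct $y,z\in\Gamma$ put $M(y,z)=M_Y(G_y,G_z)$ and $t=|y-z|$.
Caccioppoli's inequality, on balls centered at $x$ of radius
$\frac14\min(|x-y|,|x-z|)$, gives
\begin{align*}
 \int_\Omega G_z|\nabla G_y|+G_y|\nabla G_z|\,dx
 &\le C\int_\Omega\frac{g(|x-y|)\,g(|x-z|)}{\min(|x-y|,|x-z|)}\,dx\\
 &\le C\int_0^Dg\big(\max(\tau,t/2)\big)\,g(\tau)\,\tau^{d-2}\,d\tau .
\end{align*}
Since $g(\tau)\tau^{d-2}$ is integrable, dominated convergence yields
\begin{equation}\label{eq:small}
 M(y,z)=o\big(g(|y-z|)\big)\quad\text{uniformly as }|y-z|\to0 .
\end{equation}
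Also $M$ is continuous off the diagonal. Indeed, small balls about the poles
contribute uniformly little by the same estimate, and outside them $G_y$
depends continuously on $y$ in $H^1$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
 M_Y(\mathcal Nf,\mathcal Nf')=\oint\!\!\oint M(y,z)f(y)f'(z)\,dA(y)\,dA(z).
\end{equation}

\emph{Step 2: a degenerate level.} Fix distinct $y_1,y_2,y_3\in\Gamma$, and
choose $\mu_1,\mu_2,\mu_3>0$ with $\mu_l\mu_mG(y_l,y_m)=1$ for $l\ne m$. For
small $\delta$ let $\Gamma_m=\Gamma\cap B(y_m,\delta)$, let
$\Gamma'=\bigcup\Gamma_m$, and put $\Lambda=g(\delta)$. Let
$\rho=\mu_m/|\Gamma_m|$ on $\Gamma_m$, and $\rho=0$ off $\Gamma'$. With
constants independent of $\delta$,
\begin{equation}\label{eq:patch}
 G\ge c\Lambda\ \text{ on }\Gamma_m\times\Gamma_m,\qquad
 \int_{\Gamma_m}G(y,z)\rho(z)\,dA(z)\le C\Lambda\ \text{ for }y\in\Gamma_m .
\end{equation}
We seek a real phase $\theta$ on $\Gamma'$ such that
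\begin{equation}\label{eq:phase}
 F(y):=\mu_m\oint G(y,z)\sin\big(\theta(y)-\theta(z)\big)\rho(z)\,dA(z)=0
 \qquad(y\in\Gamma_m,\ m=1,2,3).
\end{equation}

Let $\mathcal B\subset L^\infty(\Gamma')$ consist of the functions whose means on
the three patches sum to zero. Write its elements as $\sigma+w$, where $\sigma$
is a constant $\sigma_m$ on $\Gamma_m$ and $w$ has mean zero on each patch. Set
\[
 \theta=2\pi m/3+\sigma_m+w/\Lambda\quad\text{on }\Gamma_m .
\]
By antisymmetry $F\in\mathcal B$. By \eqref{eq:patch} and the continuity of $G$,
as $\delta\to0$,
\[
 F=\cL w+\sum_{l\ne m}\sin\big(2\pi(m-l)/3+\sigma_m-\sigma_l\big)+o(1)
 \quad\text{on }\Gamma_m ,
\]
where the error is $o(1)$ in the $C^1$ norm of maps from the unit ball of
$\mathcal B$ into $\mathcal B$. Here
\[
 \cL w(y)=\frac1{|\Gamma_m|}\int_{\Gamma_m}J(y,z)\big(w(y)-w(z)\big)\,dA(z),
 \qquad J=\mu_m^2G/\Lambda\ge c'>0 .
\]
On functions of mean zero, $\cL=c'+\cL'$, where $\cL'$ has the same form with
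the nonnegative symmetric kernel $J-c'$. Since $e^{-t\cL'}$ is a Markov
semigroup that preserves means, $\cL$ is invertible on these functions, with
$\|\cL^{-1}\|_{L^\infty\to L^\infty}\le1/c'$. The derivative at $0$ of the main
part of $F$ is $\sigma+w\mapsto-\frac32\sigma+\cL w$, which therefore has a
uniformly bounded inverse. The nonlinear term of the main part does not depend
on $\delta$. The contraction principle now gives a solution of
\eqref{eq:phase} with $\|\sigma+w\|_\infty=o(1)$.

Let $U=\mathcal N(\rho e^{i\theta})$. On $\Gamma'$ the function $e^{-i\theta}U$
is real by \eqref{eq:phase}, and it is at least $1$ for small $\delta$ by
\eqref{eq:patch}. Put $\gamma=-\rho e^{i\theta}/U$ on $\Gamma'$ and $\gamma=0$
elsewhere. Then $\gamma$ is real and bounded, and $\gamma U+U_n=0$. So
$\operatorname{Re}U$ and $\operatorname{Im}U$ lie in one Robin eigenspace, with
eigenvalue $-\kappa^2$.

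\emph{Step 3: the circulation.} By the hypothesis and \eqref{eq:fubini},
\[
 0=2M_Y(\operatorname{Im}U,\operatorname{Re}U)
 =\oint\!\!\oint M(y,z)\sin\big(\theta(y)-\theta(z)\big)\rho(y)\rho(z)\,dA\,dA .
\]
On $\Gamma_m\times\Gamma_m$ the sine is $O(1/\Lambda)$, so these blocks
contribute $o(1)$ by \eqref{eq:small} and \eqref{eq:patch}. Letting $\delta\to0$
in the other blocks, we find that the antisymmetric function $\alpha=M/G$
satisfies
\[
 \alpha(y_1,y_2)+\alpha(y_2,y_3)+\alpha(y_3,y_1)=0 .
\]
The three points were arbitrary, so $\alpha(y,z)=\psi(y)-\psi(z)$ for a function
$\psi$ on $\Gamma$. It is continuous, because $\alpha$ is continuous off the
diagonal. Now \eqref{eq:fubini} becomes
\[
 M_Y(u,v)=\oint_\Gamma\psi\,(vu_n-uv_n)\,dA
\]
for all solutions with bounded normal derivative. For the pairs \eqref{eq:exp}
we have $v\nabla u-u\nabla v=p\,e^{\zeta\cdot x}$. Hence the vector measure
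$T=1_\Omega Y\,dx-\psi\,n\,dA$ has $\hat T(\zeta)$ parallel to $\zeta$. Thus
$\partial_iT_j=\partial_jT_i$, and we restrict this equation to $\Omega$.
\end{proof}

A Killing field with symmetric derivative is constant. The three lemmas
therefore give $Y(\et)=Y_0+\et Y_1$ with constant vectors $Y_0,Y_1$. For every
smooth $v$, the quantity $\beta(1,v;\et)=\frac12\et\oint(Y(\et)\cdot n)\,v\,dA$
is affine in $\et<0$. So $Y_1\cdot n=0$ on $\Gamma$, and $Y_1=0$. Hence
$b=q+q_{Y_0}$ for $\et<0$, and then for all $\et$. This is $q$ with the origin
moved to $-Y_0$, which proves Theorem~\ref{thm:unique}. \qed

\section{Semiclassical estimates: proof of Theorem~\ref{thm:window}}
\label{sec:window}

In this section functions are complex, inner products are linear in the first
slot, and $H$ is the positive Dirichlet Laplacian. Functions on $\Omega$ are
extended by zero.

\subsection{The high-frequency limit}

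Fix a sequence $k_\nu\to\infty$ and a free ultrafilter on $\mathbb N$, along
which all limits in $\nu$ are taken. The bounded sequences in a Hilbert space,
modulo those tending to zero, form a Hilbert space (the ultrapower), with
$\ip{[u_\nu]}{[v_\nu]}=\lim\ip{u_\nu}{v_\nu}$. Let
$\cH_\Omega\subset\cH$ and $\cH_\Gamma$ be the ultrapowers of
$L^2(\Omega)\subset L^2(\R^d)$ and $L^2(\Gamma)$. Put
\[
 h=1/k_\nu,\qquad p=-ih\nabla,\qquad K_\nu=(H-k_\nu^2)/(2k_\nu).
\]
Call $(u_\nu)$ \emph{admissible} if $u_\nu\in\dom H$ and both $u_\nu$ and
$K_\nu u_\nu$ are bounded in $L^2$. In that case
$\|pu_\nu\|^2=\|u_\nu\|^2+O(h)$.

The map $f\mapsto[f(K_\nu)]$ is a $*$-representation of $C_0(\R)$ on
$\cH_\Omega$. By the spectral theorem it equals $f(K)$ on a closed subspace
$\cK$, for a self-adjoint operator $K$ in $\cK$, and it vanishes on the
orthogonal complement. Taking $f(t)=(t+i)^{-1}$, we see that $\dom K$ consists of
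the classes of admissible sequences, and that $K[u_\nu]$ is the projection of
$[K_\nu u_\nu]$ onto $\cK$. For a function $a(x,\xi)$ write
$\dot a=\xi\cdot\nabla_xa$.

\begin{lem}\label{lem:limit}
The algebra $C(\Ob\times S^{d-1})$ has a unital $*$-representation on $\cK$, with
$x_ju=[x_ju_\nu]$ and $\xi_ju=[p_ju_\nu]$ for admissible $u=[u_\nu]$. The formula
$\Psi u=[h\,\partial_nu_\nu/\sqrt2]$ defines a map $\Psi:\dom K\to\cH_\Gamma$,
continuous in the graph norm. For $a=f(x)+X(x)\cdot\xi$, with $f,X$ real and
smooth, and for $u,v\in\dom K$,
\begin{equation}\label{eq:R}
 i\ip{au}{Kv}-i\ip{Ku}{av}=\ip{\dot au}{v}-\ip{X_n\Psi u}{\Psi v}.
\end{equation}
In particular, if $X_n\Psi u=0$, then
\begin{equation}\label{eq:C}
 au\in\dom K\qquad\text{and}\qquad Kau=aKu-i\dot au .
\end{equation}
\end{lem}

\begin{proof}
For admissible sequences, Appendix~A gives
\begin{equation}\label{eq:Rnu}
 i\ip{X\cdot pu_\nu}{K_\nu v_\nu}-i\ip{K_\nu u_\nu}{X\cdot pv_\nu}
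 =\ip{(\nabla^sX)pu_\nu}{pv_\nu}
 -\frac{h^2}2\oint X_n\,\partial_nu_\nu\,\overline{\partial_nv_\nu}\,dA+O(h),
\end{equation}
where $\nabla^sX$ is the symmetrized derivative. A Lipschitz domain admits a
smooth $X$ with $X_n\ge1$. With this choice and $v_\nu=u_\nu$, we see that
$h\,\partial_nu_\nu$ is bounded in $L^2(\Gamma)$ and tends to zero if $u_\nu$
does. So $\Psi$ is well defined.

For Schwartz functions $f,g$, the commutator of $f(x)$ and $g(p)$ has norm
$O(h)$. These operators therefore generate a representation of
$C_0(\R^d\times\R^d)$ on $\cH$. In $\R^d$ an admissible sequence satisfies
\[
 (|p|^2-1)u_\nu=2hK_\nu u_\nu+h^2\,\partial_nu_\nu\,dA .
\]
Pair this with $F=(|p|-1)(|p|+1)^{-1}u_\nu$. Since $F$ and $pF$ are bounded in
$L^2$, the trace inequality gives $\|F\|_{L^2(\Gamma)}=O(h^{-1/2})$. Thus
$\|(|p|-1)u_\nu\|^2=O(h^{1/2})$. It follows that $\cK$ lies in the spectral
subspace of $\Ob\times S^{d-1}$, and that $\xi_ju=[p_ju_\nu]\in\cH_\Omega$ for
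$u\in\dom K$.

Next we show that $\cK$ is invariant. For smooth $f$,
\begin{equation}\label{eq:mult}
 K_\nu(fu_\nu)=fK_\nu u_\nu-i\nabla f\cdot pu_\nu+O(h),
\end{equation}
so $x_j$ preserves $\dom K$. If $w\in\cH_\Omega$ is orthogonal to $\cK$, then
$v_\nu=(K_\nu+i)^{-1}w_\nu$ is admissible, tends to zero, and has
$[K_\nu v_\nu]=w$. With $X$ the $j$th unit vector, \eqref{eq:Rnu} gives
$\ip{\xi_ju}{w}=0$ for $u\in\dom K$. So $\cK$ is invariant under all $x_j$ and
$\xi_j$, and hence under $C(\Ob\times S^{d-1})$.

Now \eqref{eq:R} follows from \eqref{eq:Rnu} and \eqref{eq:mult}. It implies
$\|\Psi u\|^2\le C\|u\|(\|u\|+\|Ku\|)$. It also implies \eqref{eq:C}, because $K$
is self-adjoint.
\end{proof}

If $k_j-k_\nu$ is bounded, the eigenvalue of $K_\nu$ on $\phi_j$ is
$k_j-k_\nu+O(h)$. This gives two links with the critical width.
\begin{itemize}
\item[(i)] If $s>s_*$, then for a suitable sequence $k_\nu$ there is a unit vector
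$u\in\ker\Psi$ with $K$-spectrum in $[-s/2,s/2]$. It is the class of a sequence
of minimizers for $\lambda(k_\nu,s)\to0$.
\item[(ii)] Let $u=f(K)v\ne0$, with $f$ continuous and supported in an interval
of length $s$. Then
$\liminf_k\lambda(k,s')\le\|\Psi u\|^2/\|u\|^2$ for every $s'>s$, as one sees
from the representative $f(K_\nu)v_\nu$.
\end{itemize}

\subsection{Lipschitz domains}

On a rough boundary, \eqref{eq:R} is available only for symbols of first order
in $\xi$. The following observation removes this restriction on $\ker\Psi$.

\begin{lem}\label{lem:kernel}
If $u\in\ker\Psi$, then $au\in\ker\Psi$ and \eqref{eq:C} holds for every
polynomial $a(x,\xi)$.
\end{lem}

\begin{proof}
By induction and the Leibniz rule it suffices to treat $a=x_j$ and $a=\xi_j$.
For these \eqref{eq:C} is known, and clearly $\Psi x_ju=x_j\Psi u=0$. Since
$\dot\xi_j=0$, we have $K\xi_ju=\xi_jKu$. Take $X$ with $X_n\ge1$, apply
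\eqref{eq:R} to the symbol $X\cdot\xi$ and the pair $(\xi_ju,\xi_ju)$, and sum
over $j$. Symbols commute and $\sum\xi_j^2=1$, so the terms without $\Psi$ add up
to those for the pair $(u,u)$. Therefore
\[
 \sum_j\|\Psi\xi_ju\|^2\le\sum_j\ip{X_n\Psi\xi_ju}{\Psi\xi_ju}
 =\ip{X_n\Psi u}{\Psi u}=0 .\qedhere
\]
\end{proof}

Let $s>s_*$, and take $u$ from (i). For a real polynomial $a$,
Lemma~\ref{lem:kernel} gives
$\ip{\dot au}{u}\le2\|au\|\,\|Ku\|\le\|au\|^2+\|Ku\|^2$. Hence
\begin{equation}\label{eq:riccati}
 \ip{(\dot a-a^2)u}{u}\le s^2/4 .
\end{equation}
By approximation in $C^1$, this holds for every real $a$ that is smooth near
$\Ob\times S^{d-1}$.

Given $L'>L$, we construct a smooth $\tau$ with $\dot\tau=1$ and $|\tau|<L'/2$ on
$\Ob\times S^{d-1}$. Parametrize each oriented line by $t=x\cdot\xi$. A given
line meets $\Ob$ in a compact set containing no interval longer than $L$. That
set is covered by finitely many disjoint open intervals of length less than
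$L'$, and the same intervals serve for all nearby lines. On these lines let
$\tau$ be $t$ minus the midpoint of the interval containing $t$. Patch the local
definitions by a partition of unity on the manifold of oriented lines, which
preserves both properties.

Now $a=(\pi/L')\tan(\pi\tau/L')$ satisfies $\dot a-a^2=(\pi/L')^2$, so
\eqref{eq:riccati} gives $s\ge2\pi/L'$. This proves part~1. \qed

\subsection{Smooth domains}

Assume from now on that $\Gamma$ is $C^\infty$. Choose a smooth function
$\varrho$ with $\varrho=0$, $\nabla\varrho=n$ on $\Gamma$ and $\varrho<0$,
$|\nabla\varrho|<1$ in $\Omega$. Extend $n$ as $\nabla\varrho$, and define the
symbols
\[
 \eta=\xi-(n\cdot\xi)n,\qquad \varkappa=\xi\cdot(\nabla^2\varrho)\xi .
\]
Along a billiard path put $\xi=\dot\bx$ and $y=\varrho(\bx)\le0$. Then
$\dot y=n\cdot\xi$, and
\begin{equation}\label{eq:path}
 \fm=\varkappa\,dt-\ddot y,\qquad
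 \dot\eta=-\varkappa n-\dot y\,(\nabla^2\varrho)\xi,\qquad
 1-|\eta|^2=(2-|n|^2)\,\dot y^2 .
\end{equation}
Thus $\eta$ is uniformly Lipschitz, $|\dot y|$ is continuous, and $\fm$ has
uniformly bounded mass on unit intervals. By the Arzel\`a--Ascoli and Helly
theorems, the set $Z$ of billiard paths is compact under locally uniform
convergence. Moreover $\eta$ and $\fm$ depend continuously on the path, the
latter in the vague topology.

Call a path \emph{determined} if no other path has the same initial data
$(\bx(0),\eta(0))$. By \eqref{eq:path}, a contact with $\Gamma$ at which
$|\eta|<1$ is an isolated specular reflection. So a path having only such
contacts is determined.

\begin{lem}\label{lem:determined}
If no line is tangent to $\Gamma$ to infinite order, every path is determined.
\end{lem}

\begin{proof}
Under this hypothesis a generalized bicharacteristic is determined by any one of
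its points \cite{MS}, \cite[\S24.3]{H}. We check that paths are generalized
bicharacteristics. Only a contact with $|\eta|=1$, say at $t=0$, needs
attention. There the definition requires $\dot\xi(0)=0$ if $\varkappa(0)<0$, and
$\dot\xi(0)=-\varkappa n$ if $\varkappa(0)\ge0$.

Near this point we may use the signed distance as $\varrho$ in \eqref{eq:path}.
Then $\varkappa=\eta\cdot(\nabla^2\varrho)\eta$ is Lipschitz in $t$, and
$\frac{d}{dt}\dot y^2=2\varkappa\dot y$. If $\varkappa(0)<0$, then $y$ is strictly
concave near $0$. The contact is then isolated and carries no impulse, so the
path is straight. If $\varkappa(0)\ge0$, then since $y\le0$,
\[
 \dot y(t)^2=2\varkappa(0)y(t)+2\int_0^t(\varkappa-\varkappa(0))\,\dot y
 \le Ct^2\sup_{|t'|\le|t|}|\dot y(t')| .
\]
Hence $\dot y=O(t^2)$, and $\xi=\eta+\dot y\,n$ has derivative $-\varkappa n$ at
$0$.
\end{proof}

The next lemma identifies the squared normal derivative with the mean impulse.

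\begin{lem}\label{lem:paths}
Let $u\in\dom K$ be a unit vector, and $u(t)=e^{-itK}u$. There is a probability
measure $P$ on $Z$ such that, for every continuous $a$,
\begin{equation}\label{eq:super}
 \ip{a(x,\eta)u(t)}{u(t)}=\int_Za(\bx(t),\eta(t))\,dP,\qquad
 \|\Psi u(t)\|^2\,dt=\int_Z\fm_{\bx}\,dP .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_t$ be the spectral measure of $u(t)$ on $\Ob\times S^{d-1}$. Taking
$X=e^{\varrho/\delta}n$ in \eqref{eq:R} gives
$\int e^{\varrho/\delta}(n\cdot\xi)^2d\mu_t\le C\delta$. So $\mu_t$ is carried by
the set where $x\in\Omega$ or $n\cdot\xi=0$. On this set $\xi$ is a Borel function
of $(x,\eta)$.

Each component of $\eta$ has the form $X\cdot\xi$ with $X_n=0$ on $\Gamma$. Hence
\eqref{eq:C} holds on all of $\dom K$ for every polynomial $b(x,\eta)$, and
$\frac d{dt}\int b\,d\mu_t=\int\dot b\,d\mu_t$. The images of $\mu_t$ under
$(x,\eta)$ therefore solve the continuity equation in $\R^{2d}$ with the bounded
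Borel velocity field $(\xi,\dot\eta)$. The superposition principle
\cite[Theorem~8.2.1]{AGS} states that a weakly continuous family of probability
measures solving such an equation is the family of marginals of a probability
measure on integral curves. Applying it on successive unit intervals and
concatenating, we obtain a measure $P$ on curves $(\bx(t),\eta(t))$, $t\in\R$,
which satisfies the first formula.

We must show that $P$-almost every curve is a billiard path. It stays in $\Ob$,
has unit speed, obeys the last two equations of \eqref{eq:path}, and is straight
while in $\Omega$. So $\ddot y=\varkappa$ on $\{y<0\}$. The second derivative of
$\min(y,-\eps)$ is then at most $\varkappa1_{\{y<-\eps\}}$, and letting
$\eps\to0$ gives $\ddot y\le\varkappa1_{\{y<0\}}$. Consequently
$\fm:=\varkappa\,dt-\ddot y$ is a signed measure on $\{y=0\}$, with uniformly
bounded variation on unit intervals, and
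\[
 \fm\ge\varkappa1_{\{y=0\}}\,dt .
\]
Differentiating $\xi=\eta+\dot y\,n$ gives $\ddot\bx=-n\fm$.

It remains to prove $\fm\ge0$. Let $\mathcal G$ be the set of times with $y=0$
and $|\eta|=1$. It contains almost every time with $y=0$, so $\fm\ge0$ off
$\mathcal G$. At points of $\mathcal G$ the function $\dot y$, which has locally
bounded variation, is continuous and zero. Its derivative therefore gives no mass
to $\mathcal G$ \cite[Proposition~3.92]{AFP}, and $\fm=\varkappa\,dt$ on
$\mathcal G$.

Apply \eqref{eq:R} with $a=n\cdot\xi$ to the pair $(bu(t),bu(t))$, where
$b(x,\eta)$ is a real polynomial. Using \eqref{eq:C} for $b$, we find
\[
 \|\Psi bu(t)\|^2=\int(\varkappa b^2+2ab\dot b)\,d\mu_t
 -\frac d{dt}\int ab^2\,d\mu_t .
\]
Evaluating the right side along the curves gives
\begin{equation}\label{eq:local}
 \|\Psi bu(t)\|^2\,dt=\int b(\bx(t),\eta(t))^2\,\fm\,dP .
\end{equation}
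As $b$ is arbitrary, the image of $\fm\,dP$ in $(t,x,\eta)$-space is a
nonnegative measure. On $\{x\in\Gamma,\ |\eta|=1\}$ this image is
$\varkappa\,d\mu_t\,dt$, so $\varkappa\ge0$ almost everywhere there. Hence
$\fm\ge0$ for almost every curve. The second formula of \eqref{eq:super} is
\eqref{eq:local} with $b=1$.
\end{proof}

\begin{lem}\label{lem:upper}
If the path $\bx_0$ is determined, then $s_*\le2\pi\rate(\bx_0)$.
\end{lem}

\begin{proof}
Take $2\pi\rate(\bx_0)<s_1<s_2<s$ and $\eps>0$. Here
$\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. Choose a smooth $\hat\varphi$,
supported in $[-s/2,s/2]$, with $\sum_l|\hat\varphi(\omega+ls_2)|^2$ constant and
$\|\varphi\|_2=1$. The translates $\varphi(t-2\pi l/s_2)$ are then orthonormal.

For arbitrarily large $T$, the number of indices with $|l|\le s_1T/2\pi$ exceeds
$N(T)$. So some combination $g$ of these translates has $\|g\|_2=1$ and vanishes
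on $\supp\fm_{\bx_0}\cap[-T,T]$. The centers of the translates lie in
$|t|\le Ts_1/s_2$. By the Cauchy--Schwarz inequality, $|g(t)|^2\le Ct^{-2}$ for
$|t|>T$, with $C$ independent of $T$. Thus we can fix $g$ with
$\int|g|^2d\fm_{\bx_0}<\eps$.

Since $Z$ is compact and $\bx_0$ is determined, the same inequality holds for all
paths with initial data close to those of $\bx_0$. Let
$v=[\chi(x)e^{ik_\nu\xi_0\cdot x}]$, where $\xi_0=\dot\bx_0(0+)$ and
$\chi\in C_c^\infty(\Omega)$ has unit norm and is supported close enough to
$\bx_0(0)$. Then $v\in\dom K$, and its spectral measure is
$|\chi|^2dx\otimes\delta_{\xi_0}$. Lemma~\ref{lem:paths} gives
$\int|g(t)|^2\|\Psi v(t)\|^2dt<\eps$. Put
\[
 u_\sigma=\int g(t)e^{i\sigma t}v(t)\,dt=\hat g(K-\sigma)v .
\]
By Plancherel's theorem, $\int\|u_\sigma\|^2d\sigma=2\pi$ and
$\int\|\Psi u_\sigma\|^2d\sigma<2\pi\eps$. Hence
$\|\Psi u_\sigma\|^2<\eps\|u_\sigma\|^2$ for some $\sigma$. As $\eps$ is arbitrary,
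(ii) gives $s_*\le s$.
\end{proof}

In a smooth convex domain a diameter meets $\Gamma$ only at its ends, and meets
it normally. The path bouncing along it is determined and has rate $1/D$.
Lemma~\ref{lem:upper} and part~1 therefore prove part~2.

For part~3, Lemmas~\ref{lem:determined} and~\ref{lem:upper} give
$s_*\le2\pi\inf\rate$. Conversely, let $s>s_*$. Take $u$ from (i) and $P$ from
Lemma~\ref{lem:paths}, and let $P_t$ be the image of $P$ under the shift
$\bx\mapsto\bx(\cdot+t)$. Every path is determined and $Z$ is compact, so each
$a\in C(Z)$ is a continuous function of the initial data. By \eqref{eq:super},
$\int a\,dP_t=\ip{au(t)}{u(t)}$. As a function of $t$, this has Fourier transform
supported in $[-s,s]$.

Let $w\ge0$ be a Schwartz function with integral $1$ and
$\supp\hat w\subset[-\eps,\eps]$. Disintegrate the following probability measure
on $\R\times Z$ over its second marginal $\bar P$:
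\[
 w(t)\,dt\,P_{-t}(d\bx)=W_{\bx}(dt)\,\bar P(d\bx).
\]
For $|\omega|>s+\eps$ we have $\int a(\bx)\hat W_{\bx}(\omega)\,d\bar P=0$ for all
$a\in C(Z)$. Using rational $\omega$ and continuity, we conclude that
$\hat W_{\bx}$ is supported in $[-s-\eps,s+\eps]$ for almost every $\bx$. So the
probability measure $W_{\bx}$ has a density, also written $W_{\bx}$, which is
entire and satisfies $|W_{\bx}(z)|\le Ce^{(s+\eps)|\operatorname{Im}z|}$.

Under our measure on $\R\times Z$, the shifted path $\bx(\cdot+t)$ has law $P$. For
$0\le\theta\in C_c(\R)$, the second formula of \eqref{eq:super} thus gives
\[
 \int\theta(t)\|\Psi u(t)\|^2dt
 =\int_Z\Big(\int(\theta*W_{\bx})\,d\fm_{\bx}\Big)d\bar P .
\]
Let $\theta$ run through an approximate identity. The left side tends to
$\|\Psi u\|^2=0$. By Fatou's lemma, $\int W_{\bx}\,d\fm_{\bx}=0$ for almost every
$\bx$.

For such a path, the nonnegative function $W_{\bx}\not\equiv0$ has a zero of order
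at least two at each point of $\supp\fm_{\bx}$. Jensen's formula gives
\[
 \int_1^T\frac{2N(t)}{t}\,dt\le\frac{2(s+\eps)}{\pi}\,T+O(1).
\]
Hence $2\pi\rate(\bx)\le s+\eps$. Letting $\eps\to0$ and $s\downarrow s_*$
completes the proof of Theorem~\ref{thm:window}. \qed

\section*{Appendix A: Boundary identities}

Suppose $u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$, and either $u|_\Gamma=0$ or
$u_n\in L^2(\Gamma)$. Subtracting a Newtonian potential, which is in $H^2$, leaves
a harmonic function with Dirichlet data in $H^1(\Gamma)$ or Neumann data in
$L^2(\Gamma)$. The gradient of such a function has nontangential limits, and its
nontangential maximal function is in $L^2(\Gamma)$ \cite{JK,V}. A partition of
unity, small translations and mollification then give smooth functions converging
to $u$ in $H^1(\Omega)$, whose Laplacians converge in $L^2(\Omega)$ and whose
gradients converge in $L^2(\Gamma)$. This justifies the computations below.

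All of them come from the pointwise identity
\begin{multline}\label{eq:A1}
 \dv\big[(Y\cdot\nabla v)\nabla u+(Y\cdot\nabla u)\nabla v
 -(\nabla u\cdot\nabla v)Y\big]\\
 =(Y\cdot\nabla v)\Delta u+(Y\cdot\nabla u)\Delta v
 +2\nabla u\cdot(\nabla^sY)\nabla v-(\dv Y)\nabla u\cdot\nabla v .
\end{multline}
For a Killing field the last two terms vanish. Adding $\dv(\frac12\et uvY)$ and
integrating gives
\begin{equation}\label{eq:A2}
 q_Y(u,v;\et)=\int_\Omega(Y\cdot\nabla v)(\Delta+\tfrac12\et)u
 +(Y\cdot\nabla u)(\Delta+\tfrac12\et)v\,dx ,
\end{equation}
which implies \eqref{eq:killing}. For smooth $v$, it remains valid in the sense of
distributions when $u$ has an interior pole.

For $Y=x$ and Helmholtz solutions $u,v$, we also add
$\frac{d-2}2\Delta(uv)$. The terms in $\nabla u\cdot\nabla v$ cancel, leaving
\[
 q(u,v;E_u+E_v)=(E_u+E_v)\ip uv+\tfrac12(E_u-E_v)M_x(u,v).
\]
If $u$ and $v$ obey the same boundary condition, then $v\nabla u-u\nabla v$ is
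tangent to $\Gamma$. Writing $x=\nabla r^2/2$ and integrating by parts gives
$M_x(u,v)=\frac12(E_u-E_v)\ip{u}{r^2v}$. This proves \eqref{eq:key}.

Finally let $u,v\in\dom H$, and integrate \eqref{eq:A1} with $X,\bar v$ in place of
$Y,v$. The left side gives $\oint X_nu_n\bar v_n\,dA$. The last term on the right
gives
\[
 \int_\Omega(\dv X)(\Delta u)\bar v+\bar v\,\nabla(\dv X)\cdot\nabla u\,dx .
\]
Substitute $\Delta=-k_\nu^2-2k_\nu K_\nu$. The terms with the factor $k_\nu^2$ add
up to $-k_\nu^2\int\dv(u\bar vX)\,dx=0$. For admissible sequences, the rest of the
last display is $O(k_\nu)$. Dividing by $2k_\nu^2$ gives \eqref{eq:Rnu}.

\end{document}
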